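\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rdss}{\mathbb{CAP}}
\newcommand{\indx}{\mathrm{INDEX}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Duality of Storage and Index Codes\\ by a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the duality theorem stated by Mazumdar: for a graph on $n$ vertices, the storage capacity and the optimal index code length add up to $n$, apart from a logarithmic term. We take the index code that minimizes a potential, exchange a storage code into it, and sum the resulting inequality over translations. There is no random choice, greedy procedure or fractional coloring, and no parameter to tune or round. The potential and the exchange come from the analysis of local search for set cover by Gupta, Lee and Li.
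\end{abstract}

\section{Introduction}

A graph gives rise to two coding problems with the same local constraints. In distributed storage \cite{mazumdar}, every vertex holds a symbol that must be recoverable from the symbols of its neighbors, and the aim is to store as much as possible. In index coding \cite{baryossef}, every vertex must learn its symbol from those of its neighbors together with a public broadcast, and the aim is to broadcast as little as possible.

The main theorem of Mazumdar \cite[Thm.~2]{mazumdar} says that the two optima are nearly complementary. It recasts a result of Alon, Hassidim, Lubetzky, Stav and Weinstein \cite{alon}, and Gadouleau and Riis \cite{gadouleau} obtained the same relation for guessing games. One direction is the pigeonhole principle. For the other, the existing proofs accumulate storage codes, randomly or greedily, and estimate how much of the space remains uncovered.

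Here we look at one extremal partition of the whole space instead, so that nothing is ever uncovered. The tool is Rosenthal's potential \cite{rosenthal}, used as Gupta, Lee and Li use it for set cover \cite[Sec.~2]{gll}. The exchange inequality \eqref{eq:exchange} below is theirs. We have not seen it applied to this duality before, and we prove it in full.

\subsection{Results and organization}

\begin{itemize}
\item {\em The two models:} Section~\ref{sec:model} contains the definitions and three immediate properties of storage codes.

\item {\em Proof of the duality:} Section~\ref{sec:dual} states the theorem and proves it from the definitions. The whole difficulty lies in the short proof of Lemma~\ref{lem:exchange}. The theorem has two error terms, and only one needs this argument. The other follows from it, except on complete graphs, where the duality is exact.

\item {\em Extent of the simplification:} Section~\ref{sec:compare} compares the proof with earlier ones. It needs less than the published proofs of the duality that we know. It is not shorter than the best general covering arguments, and we do not claim that it is.
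\end{itemize}

\section{Storage codes and index codes}\label{sec:model}

Let $G(V,E)$ be a directed graph without loops on $V=\{1,\dots,n\}$. An undirected edge counts as two opposite arcs. Write $N(i)=\{j:(i,j)\in E\}$, and let $x_I$ be the restriction of a word $x\in\ff_q^n$ to $I\subseteq V$. We use only the addition of $\ff_q$, so $\mathbb{Z}_q$ would serve for any integer $q\ge2$.

\begin{definition}
A nonempty set $\cC\subseteq\ff_q^n$ is a {\em recoverable distributed storage system (RDSS) code} for $G$ if there are functions $f_1,\dots,f_n$ such that
\[
x_i=f_i(x_{N(i)})\quad\text{for all }x\in\cC,\ i\in V.
\]
Let $M$ be the largest size of an RDSS code, and put $\rdss_q(G)=\log_q M$.
\end{definition}

A single word is an RDSS code, with constant recovery functions. A nonempty subset of an RDSS code is one, with the same functions. A translation $\cC+a$ of an RDSS code is also one, with the functions $u\mapsto f_i(u-a_{N(i)})+a_i$.

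\begin{definition}
An {\em index code} for $G$ consists of an encoder $f$ defined on $\ff_q^n$ and decoders $g_1,\dots,g_n$ such that
\[
y_i=g_i\big(f(y),y_{N(i)}\big)\quad\text{for all }y\in\ff_q^n,\ i\in V.
\]
The values of $f$ are its codewords. Let $m$ be the smallest number of codewords of an index code, and put $\indx_q(G)=\log_q m$.
\end{definition}

As in the proof in \cite{mazumdar}, the length $\log_q m$ is not rounded. If whole symbols must be sent, the optimal length is $\lceil\log_q m\rceil$, and the upper bound below is to be rounded up as well.

\section{The duality}\label{sec:dual}

\begin{theorem}\label{thm:main}
For every graph $G$ on $n$ vertices and every $q$ with $q^n>2$,
\begin{align*}
n-{}&\rdss_q(G)\le\indx_q(G)\le n-\rdss_q(G)\\
&+\log_q\Big(\min\{n\ln q,\ 1+\rdss_q(G)\ln q\}\Big).
\end{align*}
\end{theorem}

This is \cite[Thm.~2]{mazumdar}. The next example shows that neither the condition $q^n>2$ nor our convention on lengths can be dropped. It is not used in the proof.

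\begin{example}
The only excluded case is $n=1$, $q=2$. There $\indx_2(G)=1$, while the upper bound equals $1+\log_2\ln2<1$.

For the pentagon, $\rdss_q(G)=5/2$ whenever $q$ is a square \cite[Sec.~5]{riis}. If $q=256$, then $1+\frac52\ln q<16=\sqrt q$. Both bounds then lie in $[5/2,3)$, so no integer length satisfies them.
\end{example}

\subsection{Proof of the theorem}

We use two lemmas. The first is the standard passage between the two models \cite{alon,gadouleau,mazumdar}.

\begin{lemma}\label{lem:partition}
The smallest number of parts in a partition of $\ff_q^n$ into RDSS codes is $m$.
\end{lemma}
\begin{IEEEproof}
In an index code, the words encoded by a codeword $c$ form an RDSS code with recovery functions $g_i(c,\cdot)$. Conversely, given a partition, broadcast the name of the part that contains $y$, and let the receivers apply the recovery functions of that part.
\end{IEEEproof}

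Write $H(s)=1+\frac12+\dots+\frac1s$, with $H(0)=0$.

\begin{lemma}\label{lem:exchange}
There is a partition $\cP$ of $\ff_q^n$ into RDSS codes with $M|\cP|\le q^nH(M)$.
\end{lemma}
\begin{IEEEproof}
Partitions into RDSS codes exist, since single words are codes. Choose one, $\cP$, that minimizes $\sum_{P\in\cP}H(|P|)$.

Let $\cD$ be an RDSS code of size $M$. Take its words out of their parts, discard the empty parts, and add $\cD$ as a new part. This is again a partition into RDSS codes. The new part adds $H(M)$ to the sum. Each old part $P$ loses the last $|P\cap\cD|$ terms of $H(|P|)$, and each of these is at least $1/|P|$. The sum cannot decrease, so
\begin{equation}\label{eq:exchange}
\sum_{P\in\cP}\frac{|P\cap\cD|}{|P|}\le H(M).
\end{equation}

Fix a code $\cC$ of size $M$, and add up \eqref{eq:exchange} for $\cD=\cC+a$ over all $a\in\ff_q^n$. Every word lies in $\cC+a$ for exactly $M$ values of $a$, so every part contributes exactly $M$ on the left. Hence $M|\cP|\le q^nH(M)$.
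\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:main}]
After exponentiation, the theorem reads
\[
1\le\frac{mM}{q^n}\le\min\{n\ln q,\ 1+\ln M\}.
\]
No RDSS code has more than $M$ words, so the two lemmas give
\begin{equation}\label{eq:harmonic}
1\le\frac{mM}{q^n}\le H(M)\le1+\ln M.
\end{equation}

Only the term $n\ln q$ is left. Suppose that $j\notin N(i)$ for some $j\ne i$. A word of an RDSS code is then determined by its symbols outside $\{i,j\}$: recover $x_i$ first and $x_j$ next. Thus $M\le q^{n-2}$, and $1+\ln M<n\ln q$ because $q^2>e$.

Otherwise $G$ is complete. Broadcasting $y_1+\dots+y_n$ shows that $m\le q$. Also $M\le q^{n-1}$, since the first stored symbol is a function of the rest. Therefore $mM/q^n\le1<n\ln q$, because $q^n\ge3$.
\end{IEEEproof}

\subsection{Comparison with earlier proofs}\label{sec:compare}

The published proofs of the duality follow one of two routes.
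\begin{enumerate}
\item In \cite{alon,gadouleau}, $m$ and $M$ are the chromatic and independence numbers of a {\em confusion graph} on the $q^n$ words. This graph is vertex transitive, so its fractional chromatic number is $q^n/M$. Lov\'asz's theorem \cite{lovasz} then bounds the ratio of the chromatic number to the fractional one.

\item In \cite[Lemma~6]{mazumdar}, one draws $(q^n/M)\ln M$ random translations of a largest code, bounds the expected number of uncovered words, and covers these separately. A second choice of sample size gives the term $n\ln q$. The method goes back at least to Newman \cite{newman}. The sample sizes need not be integers, and rounding them takes further care; see \cite[Remark~3.3]{bjr}.
\end{enumerate}
Our proof dispenses with the confusion graph, the fractional chromatic number and Lov\'asz's theorem. It also has no sampling, repair stage or rounding. The logarithm enters only through $H(M)\le1+\ln M$.

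The bound $H(M)$ in \eqref{eq:harmonic} is smaller than the theorem requires, but it is not new. It follows from the greedy analysis of \cite{lovasz}, and Bollob\'as, Janson and Riordan give two greedy proofs of it for translations in a finite group \cite[Cor.~3.2 and Remark~3.4]{bjr}. Both follow the uncovered set through the steps of the algorithm. Lemma~\ref{lem:exchange} needs only one step. It is the argument of \cite[Secs.~2.1--2.2]{gll}, with unit weights and with the translations of $\cC$ as the fractional cover. The estimate $M\le q^{n-2}$ is a special case of the feedback vertex set bound in \cite{mazumdar}.

The closest competitor is the textbook argument for dominating sets \cite[Thm.~1.2.2]{alonspencer}, which adapts directly. Keep each translation independently with probability $p=(\ln M)/M$, and cover the remaining words one at a time. The expected number of codes used is
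\[
q^n\big(p+(1-p)^M\big)\le q^n(1+\ln M)/M.
\]
This is no longer than the proof of Lemma~\ref{lem:exchange}. Compared with it, the exchange avoids probability, the choice of $p$ and the repair stage, and it gives the sharper factor $H(M)$. The gain over this argument is therefore in the ingredients and not in the length.

\end{document}
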